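\documentclass[a4paper,12pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ns}{\mathbb{N}^*}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Metric Entropy of Ellipsoids via Random Lines and Rounding:
A Short Proof of the Allard--B\"olcskei Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Allard and B\"olcskei
that bounds the leading constant in the metric entropy, in $q$-norm, of a
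$p$-ellipsoid with regularly varying semi-axes. All upper bounds come from two
non-asymptotic inequalities. For $q\le p$, the leading coordinates are
approximated by points on random lines through the origin. For $p<q$, all
coordinates are rounded to one grid and the outcomes are counted. The argument
retains the constants of the original theorem, settles the critical case left
open there, and yields the exact order for $p<q$, where the original upper bound
needs a correction. For $p=q=2$, a different distribution of the lines determines
the metric entropy up to an additive logarithmic term.
\end{abstract}

\section{Introduction}

We revisit the main theorem of Allard and B\"olcskei \cite[Theorem~13]{AB} and
show that it follows from two elementary coverings and a comparison of volumes.
The theorem concerns the following objects, all taken over the real numbers.

\begin{definition}[Ellipsoids and metric entropy]
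Let $p,q\in[1,\infty]$. For a positive sequence $\mu=\{\mu_n\}_{n\in\Ns}$, put
\[
\|x\|_{p,\mu}\coloneqq\|\{x_n/\mu_n\}_n\|_p
\quad\text{and}\quad
\E_p\coloneqq\{x\mid\|x\|_{p,\mu}\le1\}.
\]
We call $\E_p$ the $p$-ellipsoid with semi-axes $\mu$. We write $N(\eps)$ for the
least number, possibly infinite, of closed $\|\cdot\|_q$-balls of radius $\eps$
that cover $\E_p$, and $H(\eps)\coloneqq\log_2N(\eps)$ for the metric entropy.
\end{definition}

\begin{definition}[Regular variation]
The sequence $\mu$ is regularly varying with index $-b$ if
$\mu_{\lfloor cn\rfloor}/\mu_n\to c^{-b}$ as $n\to\infty$, for every $c>0$.
\end{definition}

For such semi-axes, the order of $H(\eps)$ is known from the work of Carl
\cite{Carl} and K\"uhn \cite{K05,K08} on diagonal operators. Fischer
\cite{Fischer} gave an elementary treatment based on a single truncation. It
recovers the order for $q<p$, whereas for $p<q$ it is shown to be optimal under
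exponential decay. The contribution of \cite[Theorem~13]{AB} lies in its
constants, which these results do not provide. Its proof rests on a block
decomposition lemma, a density theorem in the manner of Rogers \cite{Rogers}, and
two families of effective dimensions, defined through the unknown covering number
and indexed by a parameter that has to be chosen self-consistently. For $p<q$, it
further requires a growing number of blocks and an imported bound on the entropy
numbers of finite-dimensional balls.

Our proof replaces this apparatus by three observations. First, the distance to a
union of lines through the origin is homogeneous. If we approximate the first $d$
coordinates of $x\in\E_p$ on such lines, the error is therefore proportional to
their ellipsoid norm, which leaves exactly the room needed for the remaining
coordinates. One application of H\"older's inequality then treats all $q\le p$,
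including the critical exponent. Second, for $p<q$ no truncation is needed at
all. Rounding towards zero on a single grid produces few enough points, and a
geometric series counts them. Third, each covering can be compared directly with
the optimal one by taking $d$ proportional to $H(\eps)$, so that effective
dimensions never enter. Apart from basic analysis, we use only the formula for the
volume of the $p$-ball.

Several ingredients are borrowed. The volume lower bound is classical and is also
used in \cite{AB}. Random coverings go back to \cite{Rogers}. Their use in this
problem at the cost of a factor $2^d$, and the role of H\"older's inequality in
the constant, are taken from \cite{AB}. Encoding a direction and a length
separately is known as gain--shape quantization \cite{SG}. Bounding the entropy of
ellipsoids by numbers of lattice points goes back to Mityagin \cite{Mityagin},
and counting such points with a generating function is a standard device; see
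\cite{EOR}.

The proof of the main theorem occupies Sections~\ref{pf:lines}--\ref{pf:main} and
Appendix~\ref{pf:rv}. As a supplement, on which that proof does not depend, we
show that random lines also give the Hilbertian results
\cite[Theorems~15 and~17]{AB} in a sharper form.

\paragraph{Notation.}
Semi-axes are always positive and non-increasing, and they tend to zero. The
symbols $\log$ and $\ln$ denote binary and natural logarithms, and
$\log_+\coloneqq\max\{\log,0\}$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$
if $f=O(g)$ and $g=O(f)$. Vectors in $\R^d$ are extended to sequences by zeros,
$\B_p^d$ is the unit $p$-ball in $\R^d$, and $\E_p^d\coloneqq\E_p\cap\R^d$. With
the conventions $1/\infty=0$ and $\infty^{1/\infty}=1$, we set
\[
a\coloneqq\frac1q-\frac1p,\qquad
b^*\coloneqq b-a,\qquad
\beta\coloneqq\frac{b}{\ln 2},\qquad
\Gamma_{p,q}\coloneqq\frac{\Gamma(1/p+1)\,p^{1/p}}{\Gamma(1/q+1)\,q^{1/q}\,e^{a}},
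\]
and $r\coloneqq1/a\in[1,\infty]$ when $q\le p$. Since
$\vol(\B_p^d)=(2\Gamma(1/p+1))^d/\Gamma(d/p+1)$, Stirling's formula gives
\begin{equation}\label{eq:V}
V_d\coloneqq\bigl(\vol(\B_p^d)/\vol(\B_q^d)\bigr)^{1/d}\sim\Gamma_{p,q}\,d^a,
\quad\text{as }d\to\infty.
\end{equation}

\section{Preliminaries and Technical Tools}

\subsection{Volumes, Lines, and Rounding}

The estimates in this subsection do not require regular variation. Projection
onto the first $d$ coordinates turns a covering of $\E_p$ into one of $\E_p^d$.
Hence $N(\eps)\,\eps^d\vol(\B_q^d)\ge\mu_1\cdots\mu_d\vol(\B_p^d)$, that is, for
all $\eps>0$ and $d\in\Ns$,
\begin{equation}\label{eq:volume}
H(\eps)\ge S_d+d\log\frac{V_d\,\mu_d}{\eps},
\quad\text{where}\quad
S_d\coloneqq\sum_{n=1}^d\log\frac{\mu_n}{\mu_d}.
\end{equation}
The next two lemmata supply the upper bounds.

\begin{lemma}[Random lines]\label{lem:lines}
Let $q\le p$, $d\in\Ns$, and $\mu_{d+1}\le\tau\le\mu_d$. Put
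\[
P\coloneqq\prod_{n=1}^d\frac{\mu_n}{\tau}
\quad\text{and}\quad
\rho(\tau)\coloneqq\bigl\|\{\min\{\mu_n,\tau\}\}_{n\in\Ns}\bigr\|_r,
\]
and assume $\rho(\tau)<\infty$. Call $\kappa\ge1$ \emph{admissible} if there is a
random line through the origin of $\R^d$ which, for each $x\in\E_p^d$, meets
$x+\tau\B_p^d$ with probability at least $1/(\kappa P)$. Then $\kappa=2^d$ is
admissible, and every admissible $\kappa$ satisfies
\[
N\bigl((1+2/d)\,\rho(\tau)\bigr)\le30\,d^3(\mu_1/\tau)^2\,\kappa P.
\]
\end{lemma}

\begin{proof}
See Section~\ref{pf:lines}.
\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
Let $p<q$ and $d\in\Ns$, and put $w_n\coloneqq(\mu_d/\mu_n)^p$. Then,
\[
N\bigl(2^{1/q}d^a\mu_d\bigr)\le e^d\prod_{n=1}^\infty\coth(w_n/2).
\]
\end{lemma}

\begin{proof}
See Section~\ref{pf:round}.
\end{proof}

\subsection{Regular Variation}

The asymptotics of these bounds follow from the standard facts below
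(cf.~\cite{BGT}; part~(ii) is Potter's bound).

\begin{lemma}\label{lem:rv}
Let $\mu$ be regularly varying with index $-b<0$.
\begin{enumerate}[label=(\roman*)]
\item If $n\to\infty$ and $m/n\to c\in(0,\infty)$, then $\mu_m/\mu_n\to c^{-b}$.
\item For each $\eta\in(0,b)$, there is a constant $C$ such that
\[
C^{-1}(n/m)^{b-\eta}\le\mu_m/\mu_n\le C(n/m)^{b+\eta},
\quad\text{for all }m\le n.
\]
\item Let $f\colon(0,\infty)\to[0,\infty)$ be continuous and non-decreasing, with
$f(u)=O(\log u)$ as $u\to\infty$ and $f(u)=O(u^s)$ as $u\to0$, for some $s>1/b$.
Then,
\[
\lim_{d\to\infty}\frac1d\sum_{n=1}^\infty f(\mu_n/\mu_d)
=\int_0^\infty f(t^{-b})\,dt<\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{pf:rv}.
\end{proof}

\noindent
In particular, part (ii) with $m=1$ and part (iii) with $f=\log_+$ give
\begin{equation}\label{eq:S}
\log(\mu_1/\mu_d)\asymp\log d
\quad\text{and}\quad
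S_d\sim\beta d,\quad\text{as }d\to\infty.
\end{equation}

\section{Ellipsoids with Regularly Varying Semi-Axes}

\subsection{The General Case}

\begin{theorem}\label{thm:main}
Let $p,q\in[1,\infty]$ and let $\mu$ be non-increasing and regularly varying with
index $-b<0$. Put $\phi(t)\coloneqq\mu_{\lfloor t\rfloor+1}$ and, when $H(\eps)$
is finite and positive,
\[
Q(\eps)\coloneqq\eps\,\frac{H(\eps)^{1/p-1/q}}{\phi(H(\eps))}.
\]
\begin{enumerate}[label=(\roman*)]
\item If $a>b$, or if $a=b$ and $\sum_n\mu_n^{1/b}=\infty$, then $H(\eps)=\infty$
for all $\eps>0$.
\item If $a=b$ and $\sum_n\mu_n^{1/b}<\infty$, then, with
$\psi(t)\coloneqq\bigl(\sum_{n>t}\mu_n^{1/b}\bigr)^b$,
\[
\Gamma_{p,q}\le\liminf_{\eps\to0}Q(\eps)
\quad\text{and}\quad
\limsup_{\eps\to0}\frac{\eps}{\psi(H(\eps))}\le1.
\]
\item If $0\le a<b$, then, with $\gamma_{p,q,b}\coloneqq(b/b^*)^a$,
\[
\Gamma_{p,q}\,\beta^{b^*}
\le\liminf_{\eps\to0}Q(\eps)\le\limsup_{\eps\to0}Q(\eps)
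\le\gamma_{p,q,b}\,(\beta+1)^{b^*}.
\]
\item If $a<0$, then, with
$A_{p,b}\coloneqq\log e+\int_0^\infty\log\coth(t^{bp}/2)\,dt<\infty$,
\[
\Gamma_{p,q}\,\beta^{b^*}
\le\liminf_{\eps\to0}Q(\eps)\le\limsup_{\eps\to0}Q(\eps)
\le2^{1/q}A_{p,b}^{\,b^*}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{pf:main}.
\end{proof}

\noindent
The conditions $a>b$, $a=b$, $0\le a<b$, and $a<0$ read, respectively,
$q<p/(pb+1)$, $q=p/(pb+1)$, $p/(pb+1)<q\le p$, and $p<q$. Thus the four cases are
those of \cite[Theorem~13]{AB}. The statements differ in three respects.

First, \cite{AB} writes $\lim$ for both one-sided limits. What is proved and used
there is a bound on the lower and the upper limit, as above. Convergence of
$Q(\eps)$ for general $p,q$ is not established there, and we do not claim it.

Second, for $a=b$, case (i) is stated in \cite{AB} under the assumption
$\lim_n n\mu_n^{1/b}>0$. This implies $\sum_n\mu_n^{1/b}=\infty$, and with our
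weaker assumption the four cases are exhaustive.

Third, the upper bound in case (iv) appears in \cite{AB} as
\begin{equation}\label{eq:old}
H(\eps)\,\eps^{1/b^*}=
\begin{cases}
O(\log\log(1/\eps)),&\text{if }b\ge1,\\
O(\log^{1-b}(1/\eps)),&\text{if }b<1.
\end{cases}
\end{equation}
In terms of the slowly varying factor $\ell(t)\coloneqq t^b\phi(t)$, our case (iv)
gives the exact order
\begin{equation}\label{eq:new}
H(\eps)\,\eps^{1/b^*}\asymp\ell(H(\eps))^{1/b^*},
\end{equation}
in agreement with \cite{K05}. If $\mu_n=O(n^{-b})$, as in
\cite[Corollary~14]{AB}, the right-hand side is bounded, which improves on
\eqref{eq:old}. In general, the factor $\ell$ cannot be omitted. For instance, if
$\mu_n=n^{-b}\log^{2b^*}(n)$ for large $n$, then \eqref{eq:new} is of order
$\log^2(1/\eps)$ and \eqref{eq:old} fails. Being two-sided, \eqref{eq:new} yields
\eqref{eq:old} in every instance in which the latter is true.

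\subsection{The Hilbertian Case}

The gap between $\beta$ and $\beta+1$ in Theorem~\ref{thm:main}(iii) comes from
$\kappa=2^d$. For $p=q=2$, a better choice of lines closes it.

\begin{theorem}\label{thm:hilbert}
Let $p=q=2$ and let $\mu$ and $\phi$ be as in Theorem~\ref{thm:main}. As
$\eps\to0$,
\[
H(\eps)=\sum_{n=1}^\infty\log_+\frac{\mu_n}{\eps}+O(\log(1/\eps))
\quad\text{and}\quad
\frac{\eps}{\phi(H(\eps))}\to\beta^b.
\]
\end{theorem}

\begin{proof}
See Section~\ref{pf:hilbert}.
\end{proof}

\noindent
The limit is \cite[Theorem~15]{AB}; earlier first-order results are due to
Luschgy and Pag\`es \cite{LP} and, in finite dimensions, to Dumer, Pinsker, and
Prelov \cite{DPP}. Allard \cite[Theorem~2]{Allard} obtains the first formula by
block decomposition, for a wider class of semi-axes, with the remainder
$O(\sqrt{m\log(m)\log(1/\eps)})$, where $m$ counts the semi-axes of length at
least $\eps$. Our smaller remainder extends the two-term expansion
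\cite[Theorem~17]{AB} beyond its original range $\alpha_2<\alpha_1+1/2$.

\begin{corollary}\label{cor:second}
Let $p=q=2$ and $\mu_n=c_1n^{-\alpha_1}+(c_2+o(1))\,n^{-\alpha_2}$, where $c_1>0$,
$c_2\in\R$, and $0<\alpha_1<\alpha_2<\alpha_1+1$. With
$\nu\coloneqq\alpha_1-\alpha_2+1$, we have, as $\eps\to0$,
\[
H(\eps)\ln2=\alpha_1\Bigl(\frac{c_1}{\eps}\Bigr)^{1/\alpha_1}
+\Bigl(\frac{c_2}{c_1\nu}+o(1)\Bigr)\Bigl(\frac{c_1}{\eps}\Bigr)^{\nu/\alpha_1}.
\]
\end{corollary}

\begin{proof}
See Section~\ref{pf:second}.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Proof of Lemma~\ref{lem:lines}}\label{pf:lines}

By scaling, assume $\tau=1$, and write $K\coloneqq\E_p^d$. Then
$\B_p^d\subseteq K$ and $\vol(K)=P\vol(\B_p^d)$. For $x\in K$, the ball
$x+\B_p^d$ lies in $2K$ and fills the fraction $1/(2^dP)$ of its volume. The line
through a uniformly distributed point of $2K$ thus shows that $2^d$ is admissible.

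Now let $\kappa$ be admissible, and measure distances in $\|\cdot\|_p$. Take a
maximal $1/d$-separated set $X\subseteq K$. The open balls of radius $1/(2d)$
around its points are disjoint and lie in $\frac32K$, so that
$\#X\le(3d)^dP\le(3d\mu_1)^d$. Draw
\[
M\coloneqq\lceil\kappa Pd\ln(3d\mu_1)\rceil\le6d^2\mu_1\kappa P
\]
independent lines. A given point of $X$ is at distance greater than $1$ from all
of them with probability at most $(1-1/(\kappa P))^M<1/\#X$. For some outcome,
the union $U$ of the lines therefore passes within distance $1$ of every point of
$X$, and hence within $1+1/d$ of every point of $K$. By homogeneity,
\[
\dist(x,U)\le(1+1/d)\|x\|_{p,\mu}\le\|x\|_{p,\mu}+1/d,
\quad\text{for all }x\in K.
\]
As $0\in U$, a point of $U$ nearest to $x$ has norm at most $2\|x\|_p\le2\mu_1$.
Let $Y$ consist of the points of $U$ whose norm is a multiple of $1/d$ not
exceeding $2\mu_1$. Then $\#Y\le(4d\mu_1+1)M\le30d^3\mu_1^2\kappa P$ and
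\begin{equation}\label{eq:homog}
\dist(x,Y)\le\|x\|_{p,\mu}+2/d,\quad\text{for all }x\in K.
\end{equation}

We claim that $Y$ is the required set of centers. Split $x\in\E_p$ as $x'+x''$,
where $x'\in K$ holds the first $d$ coordinates, and let $y\in Y$ be nearest to
$x'$. The weights $\sigma_n\coloneqq\min\{\mu_n,1\}$ equal $1$ for $n\le d$ and
$\mu_n$ for $n>d$. By \eqref{eq:homog} and the triangle inequality in $\R^2$,
\[
\|x-y\|_{p,\sigma}
\le\bigl\|\bigl(\|x'\|_{p,\mu}+2/d,\ \|x''\|_{p,\mu}\bigr)\bigr\|_p
\le\|x\|_{p,\mu}+2/d\le1+2/d.
\]
Since $1/q=1/p+1/r$, H\"older's inequality gives
$\|x-y\|_q\le\|x-y\|_{p,\sigma}\|\sigma\|_r\le(1+2/d)\rho(1)$. \qed

\subsection{Proof of Lemma~\ref{lem:round}}\label{pf:round}

Note that $p<\infty$, and put $\delta\coloneqq d^{-1/p}\mu_d$. Given $x\in\E_p$,
round each $x_n/\delta$ towards zero to an integer $k_n$. Only finitely many
$k_n$ are non-zero, and $|x_n/\delta-k_n|\le\min\{1,|x_n/\delta|\}$. For finite
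$q>p$, it follows that
\[
\sum_{n=1}^\infty|x_n/\delta-k_n|^q
\le d+\sum_{n>d}|x_n/\delta|^p\le d+(\mu_d/\delta)^p=2d.
\]
Hence $\|x-\delta k\|_q\le(2d)^{1/q}\delta=2^{1/q}d^a\mu_d$, which also holds for
$q=\infty$. It remains to count the vectors $k$ that occur. Their entries are
integers, so each of them satisfies
\[
\sum_nw_n|k_n|\le\sum_nw_n|k_n|^p\le d\sum_n|x_n/\mu_n|^p\le d.
\]
Summing over all finitely supported integer sequences, we bound their number by
\[
\sum_k\exp\Bigl(d-\sum_nw_n|k_n|\Bigr)
=e^d\prod_{n=1}^\infty\sum_{j\in\mathbb{Z}}e^{-w_n|j|}
=e^d\prod_{n=1}^\infty\coth(w_n/2),
\]
as claimed. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

\paragraph{The non-compact case.}
In case (i), $T_d\coloneqq\sum_{n\le d}\mu_n^r\to\infty$, by assumption if $a=b$
and by Lemma~\ref{lem:rv}(ii) if $a>b$. The vector
$T_d^{-1/p}\{\mu_n^{1+r/p}\}_{n\le d}$ belongs to $\E_p$ and has $q$-norm
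$T_d^{\,a}$. Thus $\E_p$ is unbounded in $q$-norm, and no finite family of balls
covers it. From now on, we consider cases (ii)--(iv).

\paragraph{The coverings.}
Define
\[
(R_d,A)\coloneqq
\begin{cases}
\bigl((1+2/d)\rho(\mu_d),\ \beta+1\bigr),&\text{if }q\le p,\\
\bigl(2^{1/q}d^a\mu_d,\ A_{p,b}\bigr),&\text{if }p<q.
\end{cases}
\]
We have $R_d\to0$. This is clear for $p\le q$. For $q<p$, it follows by dominated
convergence, since $\sum_n\mu_n^r<\infty$ by assumption or by
Lemma~\ref{lem:rv}(ii). Moreover,
\begin{equation}\label{eq:rate}
H(R_d)\le(A+o(1))\,d,\quad\text{as }d\to\infty.
\end{equation}
For $q\le p$, this is Lemma~\ref{lem:lines} with $\tau=\mu_d$ and $\kappa=2^d$,
combined with \eqref{eq:S}. For $p<q$, it is Lemma~\ref{lem:round}, combined with
Lemma~\ref{lem:rv}(iii) for $f(u)=\log\coth(u^{-p}/2)$.

In particular, $h\coloneqq H(\eps)$ is finite for all $\eps>0$, and
\eqref{eq:volume} with $d=1$ shows that $h\to\infty$ as $\eps\to0$. For fixed
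$c>0$, Lemma~\ref{lem:rv}(i) gives
\begin{equation}\label{eq:scale}
d^a\mu_d\sim c^{\,b^*}h^a\phi(h),
\quad\text{for }d=\lfloor h/c\rfloor\text{ and }\eps\to0.
\end{equation}

\paragraph{The lower bounds.}
Take $d=\lfloor h/\beta\rfloor$. Then $(S_d-h)/d\to0$ by \eqref{eq:S}, so that
\eqref{eq:volume}, \eqref{eq:V}, and \eqref{eq:scale} yield
\[
\eps\ge2^{(S_d-h)/d}\,V_d\,\mu_d\sim\Gamma_{p,q}\,\beta^{b^*}h^a\phi(h).
\]
This is the lower bound in (ii), where $b^*=0$, as well as in (iii) and (iv).

\paragraph{The upper bounds.}
Fix $c>A$ and take $d=\lfloor h/c\rfloor$. For small $\eps$, \eqref{eq:rate} gives
$H(R_d)<cd\le H(\eps)$. As $H$ is non-increasing, we conclude that
\begin{equation}\label{eq:compare}
\eps<R_d.
\end{equation}
In case (iv), insert \eqref{eq:scale} into \eqref{eq:compare} and let
$c\downarrow A$. Case (iii) follows in the same way, because there
$R_d\sim\gamma_{p,q,b}\,d^a\mu_d$. Indeed, $\rho(\mu_d)=\mu_d$ if $p=q$, and
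otherwise Lemma~\ref{lem:rv}(iii) with $f(u)=\min\{1,u^r\}$ gives
\[
\frac{\rho(\mu_d)^r}{d\mu_d^r}\to\int_0^\infty\min\{1,t^{-br}\}\,dt
=\frac{br}{br-1}=\frac{b}{b^*}.
\]
In case (ii), we have $r=1/b$, $d\le\lfloor h\rfloor$, and $\mu_d=O(\phi(h))$.
Hence
\[
\rho(\mu_d)^r\le h\mu_d^r+\psi(h)^r=\psi(h)^r+O(h\phi(h)^r).
\]
Since $(\phi(ht)/\phi(h))^r\to1/t$ for each $t\ge1$, Fatou's lemma shows that
\[
\frac{\psi(h)^r}{h\phi(h)^r}
\ge\int_1^\infty\Bigl(\frac{\phi(ht)}{\phi(h)}\Bigr)^r dt\to\infty.
\]
Thus $R_d\le(1+o(1))\psi(h)$, and \eqref{eq:compare} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:hilbert}}\label{pf:hilbert}

The only additional input is the following estimate.

\begin{lemma}\label{lem:euclid}
If $p=2$ and $\tau<\mu_d$ in Lemma~\ref{lem:lines}, then $\kappa=2d$ is admissible.
\end{lemma}

\begin{proof}
See Appendix~\ref{pf:euclid}.
\end{proof}

\noindent
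Put $I(u)\coloneqq\sum_n\log_+(\mu_n/u)$ and $m(u)\coloneqq\#\{n\mid\mu_n>u\}$.
For $\eps<\mu_1$, let $m\coloneqq m(\eps)$, $\tau\coloneqq\eps/(1+2/m)$, and
$d\coloneqq m(\tau)\ge m$. From $\mu_{m+1}\le\eps<\mu_m$ and \eqref{eq:S}, we get
$\log m\asymp\log(1/\eps)$. From $\mu_d>\eps/3\ge\mu_{m+1}/3$ and
Lemma~\ref{lem:rv}(ii), we get $d=O(m)$. As $\rho(\tau)=\tau$ and
$(1+2/d)\tau\le\eps$, the bound \eqref{eq:volume} in dimension $m$ and
Lemmata~\ref{lem:lines} and~\ref{lem:euclid} give
\[
I(\eps)\le H(\eps)\le I(\tau)+\log\bigl(60\,d^4(\mu_1/\tau)^2\bigr).
\]
The first assertion follows, since $I(\tau)-I(\eps)\le d\log(1+2/m)=O(1)$.
Finally, $S_m\le I(\eps)\le S_{m+1}$, so that $H(\eps)\sim\beta m$ by
\eqref{eq:S}. Lemma~\ref{lem:rv}(i) then yields
$\phi(H(\eps))\sim\beta^{-b}\mu_m\sim\beta^{-b}\eps$. \qed

\subsection{Proof of Corollary~\ref{cor:second}}\label{pf:second}

With $c'\coloneqq c_2/(\alpha_1c_1)$, the assumption reads
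$(c_1/\mu_n)^{1/\alpha_1}=n-(c'+o(1))\,n^\nu$. Evaluating this at $n=m(u)$ and at
$n=m(u)+1$, and using $0<\nu<1$, we obtain
\[
m(u)=(c_1/u)^{1/\alpha_1}+(c'+o(1))(c_1/u)^{\nu/\alpha_1},
\quad\text{as }u\to0.
\]
Now insert this into $I(\eps)\ln2=\int_\eps^{\mu_1}m(u)\,du/u$ and apply
Theorem~\ref{thm:hilbert}. \qed

\begin{thebibliography}{99}

\bibitem{Allard}
T.~Allard, Metric entropy and minimax risk of ellipsoids with an application to
Pinsker's theorem, arXiv:2510.22441, 2025.

\bibitem{AB}
T.~Allard and H.~B\"olcskei, Metric entropy of ellipsoids in Banach spaces:
Techniques and precise asymptotics, arXiv:2504.18321, 2025.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels, \emph{Regular Variation},
Cambridge University Press, 1987.

\bibitem{Carl}
B.~Carl, Entropy numbers of diagonal operators with an application to eigenvalue
problems, \emph{J. Approx. Theory} 32 (1981), 135--150.

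\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed.,
Wiley, 2006.

\bibitem{DPP}
I.~Dumer, M.~S. Pinsker, and V.~V. Prelov, On coverings of ellipsoids in
Euclidean spaces, \emph{IEEE Trans. Inform. Theory} 50 (2004), 2348--2356.

\bibitem{EOR}
N.~D. Elkies, A.~M. Odlyzko, and J.~A. Rush, On the packing densities of
superballs and other bodies, \emph{Invent. Math.} 105 (1991), 613--639.

\bibitem{Fischer}
S.~Fischer, Some new bounds on the entropy numbers of diagonal operators,
arXiv:1903.00541, 2019.

\bibitem{K05}
T.~K\"uhn, Entropy numbers of general diagonal operators,
\emph{Rev. Mat. Complut.} 18 (2005), 479--491.

\bibitem{K08}
T.~K\"uhn, Entropy numbers in sequence spaces with an application to weighted
function spaces, \emph{J. Approx. Theory} 153 (2008), 40--52.

\bibitem{LP}
H.~Luschgy and G.~Pag\`es, Sharp asymptotics of the Kolmogorov entropy for
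Gaussian measures, \emph{J. Funct. Anal.} 212 (2004), 89--120.

\bibitem{Mityagin}
B.~S. Mityagin, Approximate dimension and bases in nuclear spaces,
\emph{Russian Math. Surveys} 16(4) (1961), 59--127.

\bibitem{Rogers}
C.~A. Rogers, A note on coverings, \emph{Mathematika} 4 (1957), 1--6.

\bibitem{SG}
M.~J. Sabin and R.~M. Gray, Product code vector quantizers for waveform and voice
coding, \emph{IEEE Trans. Acoust. Speech Signal Process.} 32 (1984), 474--488.

\end{thebibliography}

\appendix

\section{Proofs of Auxiliary Results}

\subsection{Proof of Lemma~\ref{lem:rv}}\label{pf:rv}

(i) For $\eta\in(0,c)$, the term $\mu_m$ eventually lies between
$\mu_{\lfloor(c+\eta)n\rfloor}$ and $\mu_{\lfloor(c-\eta)n\rfloor}$. Divide by
$\mu_n$, pass to the limit, and let $\eta\to0$.

(ii) There is an $m_0$ such that $2^{b-\eta}\le\mu_m/\mu_{2m}\le2^{b+\eta}$ for
all $m\ge m_0$. For such $m$ and for $2^jm\le n<2^{j+1}m$, iteration and
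monotonicity give $2^{j(b-\eta)}\le\mu_m/\mu_n\le2^{(j+1)(b+\eta)}$. The finitely
many $m<m_0$ affect only the constant.

(iii) The normalized sum equals $\int_0^\infty f(\mu_{\lceil td\rceil}/\mu_d)\,dt$,
and the integrand tends to $f(t^{-b})$ by (i). Choose $\eta\in(0,b)$ with
$s(b-\eta)>1$. By (ii), $\mu_n/\mu_d\le g(n/d)$ for all $n$ and $d$, where
$g(t)\coloneqq C\max\{t^{-b-\eta},t^{-b+\eta}\}$. As $g$ decreases, the integrand
is at most $f(g(t))$, which is $O(\log(1/t))$ near zero and $O(t^{-s(b-\eta)})$
near infinity. Dominated convergence applies. \qed

\subsection{Proof of Lemma~\ref{lem:euclid}}\label{pf:euclid}

The case $d=1$ is trivial, so let $d\ge2$. Scale to $\tau=1$, and write $|\cdot|$
for the Euclidean norm and $\B\coloneqq\B_2^d$. Let $\Lambda$ and $D$ be the
diagonal matrices with entries $\mu_n$ and $\sqrt{\mu_n^2-1}>0$, for $n\le d$. We
use the line $\R D\theta$, where $\theta$ is uniform on the unit sphere. This
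choice of $D$ is suggested by reverse water-filling for Gaussian sources
\cite[Chapter~10]{CT}.

Let $x=\Lambda z$ with $0<|z|\le1$, the case $x=0$ being trivial. Put
$u\coloneqq Dz/|Dz|$ and
\[
G\coloneqq\{\theta\mid|\theta|=1,\ \dist(\Lambda\theta,\R u)\le1\}.
\]
For $\theta\in G$, we have
$|D\theta|^2=|\Lambda\theta|^2-1\le\langle u,\Lambda\theta\rangle^2$. Together with
$\langle x,D\theta\rangle=|Dz|\,\langle u,\Lambda\theta\rangle$, this gives
\[
\dist(x,\R D\theta)^2=|x|^2-\frac{\langle x,D\theta\rangle^2}{|D\theta|^2}
\le|\Lambda z|^2-|Dz|^2=|z|^2\le1.
\]
It remains to bound the measure of $G$ from below. Start at any point of
$\Lambda^{-1}\B\subseteq\B$ and move in the direction $v\coloneqq\Lambda^{-1}u$
until the unit sphere is reached. The endpoint $\theta$ satisfies
$\Lambda\theta\in\B+\R u$ and so lies in $G$. Thus the orthogonal projection of
$G$ onto $v^\perp$ contains that of $\Lambda^{-1}\B$. The body $\Lambda^{-1}\B$
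has volume $\vol(\B)/P$ and chords of length at most $2$, so its projection has
$(d-1)$-dimensional volume at least $\vol(\B)/(2P)$. Projection does not increase
area, and the unit sphere has area $d\vol(\B)$. Hence $G$ has probability at least
$1/(2dP)$. \qed

\end{document}
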